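# Algebraic loops on a toric variety, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski and Yamaguchi proved that the space of polynomial tuples representing algebraic loops on a smooth toric variety approximates the loop space of the associated moment-angle complex. Their proof uses the Vassiliev spectral sequence and the scanning map. We give a short elementary proof, which replaces the real coordinates of a loop by polynomials one at a time, using Lagrange interpolation. It also gives a larger range of dimensions, which is optimal for every variety and every multidegree.

## 1. Introduction

### The setting

Let $K$ be a simplicial complex on $\{1,\dots,r\}$ that contains every vertex and is not the full simplex. Let $\mathcal N$ be its set of minimal non-faces. Each of them has at least two elements. Put
$$
U=\mathbb C^r\setminus\bigcup_{\sigma\in\mathcal N}\{y: y_k=0\text{ for all }k\in\sigma\}.
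$$
This space deformation retracts onto the moment-angle complex $\mathcal Z_K$ [BP]. We identify $S^1$ with $\mathbb R\cup\{\infty\}$. The loop space $\Omega U$ consists of the maps $S^1\to U$ that send $\infty$ to $(1,\dots,1)$.

Let $D=(d_1,\dots,d_r)$ be a tuple of positive integers. Let $\mathrm{Pol}_D$ be the space of tuples $f=(f_1,\dots,f_r)$ of monic complex polynomials with $\deg f_k=d_k$ and $f(\mathbb R)\subset U$. With $i=\sqrt{-1}$, define
$$
\iota_D:\mathrm{Pol}_D\to\Omega U,\qquad
\iota_D(f)(x)=\left(\frac{f_1(x)}{(x+i)^{d_1}},\dots,\frac{f_r(x)}{(x+i)^{d_r}}\right).
$$

The *toric case* is the following. Let $X_\Sigma$ be a simply connected smooth toric variety, not necessarily compact. Assume that the primitive generators $\nu_1,\dots,\nu_r$ of the rays of its fan satisfy a linear relation with positive integer coefficients. Take $K$ to be the simplicial complex of the fan. Then $\mathcal N$ is the set of primitive collections, and $\mathrm{Pol}_D$ is the space $\mathrm{Pol}^*_D(S^1,X_\Sigma)$ of [KY2]. That paper defines a map $j_D:\mathrm{Pol}_D\to\Omega U$, which we recall in §3.

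### Previous results

Put $r_{\min}=\min_{\sigma\in\mathcal N}|\sigma|$ and $d_{\min}=\min_k d_k$.

**Theorem (Kozlowski–Yamaguchi [KY2, Theorem 1.4]).** *In the toric case, for every $D$, the map $j_D$ induces an isomorphism on $\pi_l$ for all*
$$
l\le d(D,\Sigma):=(2r_{\min}-2)\,d_{\min}-2 .
$$

The proof in [KY2, §§4–9] has two parts. Truncated simplicial resolutions and a comparison of Vassiliev spectral sequences [V] show that $\mathrm{Pol}_D$ stabilizes as $D$ grows. Segal's scanning method [Se] and a quasifibration argument then identify the limit.

The sequel [KY3] extends the theorem to roots of bounded multiplicity and to real coefficients. It uses the same method and obtains the same range for $\mathrm{Pol}_D$. When $X_\Sigma$ is compact and $\sum d_k\nu_k=0$, the theorem can also be derived from [KOY], which uses simplicial resolutions and the Stone–Weierstrass theorem; see [KY2, Remark 2.19]. I know of no other proof for general $X_\Sigma$.

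More is known for projective space with all degrees equal to $d$. There $\mathrm{Pol}_D$ has the homotopy type of the $d$-th stage of the James filtration of $\Omega S^{2r-1}$ ([KY1]; see also [M]), and the range below agrees with this.

### What is new

A map is *$N$-connected* if it is bijective on $\pi_l$ for $l<N$ and surjective on $\pi_N$. Put
$$
M=\min\{(2|\sigma|-2)(d_k+1)\;:\;k\in\sigma\in\mathcal N\}.
$$

**Theorem 1.** *For every $K$ and $D$, the map $\iota_D$ is $(M-1)$-connected. In the toric case, so is $j_D$.*

Theorem 1 gives isomorphisms through dimension $M-2$, and
$$
M-2\ \ge\ (2r_{\min}-2)(d_{\min}+1)-2\ =\ d(D,\Sigma)+2r_{\min}-2 .
$$
It therefore contains the Kozlowski–Yamaguchi theorem and always improves its range. In §4, which is not needed for Theorem 1, we show that the new range is optimal in every case.

The main contribution is the proof. Fix all real coordinates of a loop except one, say $u$. The only constraint on $u$ is then that it must not vanish on a certain set $Z\subset\mathbb R$. In a generic family with fewer than $M$ parameters, $Z$ has so few points that a monic polynomial of the prescribed degree can interpolate $u$ on $Z$. We move $u$ to such a polynomial along a straight line and pass to the next coordinate.

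This argument, given in §2, uses Lagrange interpolation, partitions of unity, the regular value theorem, and the easy case of Sard's theorem: the image of a smooth map from a manifold of dimension less than $a$ to $\mathbb R^a$ has measure zero. It needs no homology, stabilization theorem or scanning. From [KY2] we use only definitions.

## 2. The main argument

Fix positive integers $e_1,\dots,e_n$ and a nonempty family $\mathcal A$ of subsets of $\{1,\dots,n\}$, each with at least three elements. Put
$$
N=\min\{(|\tau|-2)(e_k+1)\;:\;k\in\tau\in\mathcal A\}.
$$

Let $C_k$ be the affine space of continuous functions $u:\mathbb R\to\mathbb R$ with $u(x)/x^{e_k}\to1$ as $|x|\to\infty$. We give it the metric
$$
\|u-u'\|=\sup_{x\in\mathbb R}\frac{|u(x)-u'(x)|}{|x+i|^{e_k}} .
$$
Smooth functions are dense in $C_k$. The monic real polynomials of degree $e_k$ form a finite-dimensional affine subspace $P_k\subset C_k$.

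Call $g\in C_1\times\dots\times C_n$ *admissible* if, for each $\tau\in\mathcal A$, the functions $g_j$ with $j\in\tau$ have no common zero. This is an open condition. Indeed, $\max_{j\in\tau}|g_j(x)|/|x+i|^{e_j}$ tends to $1$ at infinity, so if it has no zero, it is bounded away from zero.

For $0\le k\le n$, let $X_k$ be the open set of admissible tuples in
$$
E_k=C_1\times\dots\times C_k\times P_{k+1}\times\dots\times P_n .
$$

**Theorem 2.** *Each inclusion $X_{k-1}\subset X_k$ is $(N-1)$-connected. Hence so is $X_0\subset X_n$.*

**Proof.** Fix $k$ and write $e=e_k$. Let $B\subset\mathbb R^m$ be the closed unit ball, where $0\le m<N$, and let
$$
g:(B,\partial B)\to(X_k,X_{k-1})
$$
be a map. It suffices to deform $g$, through maps of pairs, to a map into $X_{k-1}$ [H, §4.1]. Write $g_j(s,x)$ for the value at $x$ of the $j$-th coordinate of $g(s)$. The boundary condition says only that $g_k(s,\cdot)\in P_k$ for $s\in\partial B$.

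For $s\in B$ put
$$
Z_s=\bigcup_{\tau\in\mathcal A,\ \tau\ni k}\{x\in\mathbb R:\ g_j(s,x)=0\text{ for all }j\in\tau\setminus\{k\}\}.
$$
For $u\in C_k$, let $g(s)[u]$ be the tuple $g(s)$ with its $k$-th coordinate replaced by $u$. Since $g(s)$ is admissible,
$$
g(s)[u]\text{ is admissible}\iff u\text{ has no zero in }Z_s. \tag{1}
$$

**Step 1. We may assume that $|Z_s|\le e$ for all $s\in B$.**

The set $g(B)$ is compact and $X_k$ is open in $E_k$. So a sufficiently small change of the coordinates $j\ne k$, within $E_k$, is achieved by a linear homotopy of maps of pairs. We make two such changes.

First approximate each $g_j$, $j\neq k$, by a finite sum $\sum_\alpha\lambda_\alpha(s)u_{j\alpha}(x)$. Here $(\lambda_\alpha)$ is a fine smooth partition of unity on an open neighbourhood $O$ of $B$, and the $u_{j\alpha}$ are smooth members of the $j$-th factor of $E_k$. Now $g_j$ is smooth on $O\times\mathbb R$, and $g_j(s,\cdot)$ lies in that factor for all $s\in O$.

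Next we add to each $g_j$, $j\ne k$, a function $v_j\in V_j$ independent of $s$, where
$$
V_j=\begin{cases}
\{\exp(-x^2)\,p(x): p\in\mathbb R[x],\ \deg p\le e\} & \text{if } j<k,\\
\{p\in\mathbb R[x]:\ \deg p<e_j\} & \text{if } j>k.
\end{cases}
$$
By Lagrange interpolation, a member of $V_j$ can take arbitrary values at any $\dim V_j$ distinct points. Put $V=\prod_{j\ne k}V_j$.

To choose $v\in V$, fix sets $\tau_0,\dots,\tau_e\in\mathcal A$ containing $k$, with repetitions allowed. Let $W$ be the set of points
$$
(v,s,x_0,\dots,x_e)\in V\times O\times\mathbb R^{e+1},\qquad x_0<\dots<x_e,
$$
that satisfy
$$
g_j(s,x_l)+v_j(x_l)=0\qquad(0\le l\le e,\ \ j\in\tau_l\setminus\{k\}). \tag{2}
$$

Suppose $W\ne\emptyset$. Then each index $j$ occurs in at most $\dim V_j$ of these equations. For $j<k$ this holds because $\dim V_j=e+1$. For $j>k$ it holds because $g_j(s,\cdot)+v_j$ is a monic polynomial of degree $e_j=\dim V_j$, and so has at most $e_j$ roots.

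By interpolation, the derivative of the system (2) with respect to $v$ is therefore surjective. Thus $W$ is a manifold of dimension
$$
\dim V+m+(e+1)-\sum_{l=0}^e(|\tau_l|-1)
=\dim V+m-\sum_{l=0}^e(|\tau_l|-2).
$$
Each $|\tau_l|-2$ is at least $N/(e+1)$, so
$$
\dim W\le\dim V+m-N<\dim V .
$$
Hence the projection of $W$ to $V$ has measure zero.

There are finitely many choices of $\tau_0,\dots,\tau_e$. Choose a small $v\in V$ outside all the corresponding projections, and replace each $g_j$, $j\neq k$, by $g_j+v_j$. Then no $Z_s$ contains $e+1$ points.

**Step 2. We make the $k$-th coordinate polynomial.**

Say that $p\in P_k$ *fits* $s\in B$ if
$$
p(x)\,g_k(s,x)>0\quad\text{for all }x\in Z_s .
$$
By (1), this holds exactly when the segment from $g(s)$ to $g(s)[p]$ lies in $X_k$. We need three facts.

* *Some polynomial fits each $s$.* Since $|Z_s|\le e$, some polynomial $h$ of degree less than $e$ agrees with $g_k(s,x)-x^e$ on $Z_s$. By (1), $g_k(s,\cdot)$ has no zero in $Z_s$. So $x^e+h$ fits $s$.
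* *If $p$ fits $s$, it fits all nearby parameters.* The segment is compact and varies continuously with $s$, and $X_k$ is open.
* *The polynomials that fit $s$ form a convex set.* This is clear from the inequality.

By the first two facts, $B$ has a finite open cover $(B_\beta)$ with polynomials $p_\beta\in P_k$ such that $p_\beta$ fits every $s\in B_\beta$. Let $(\mu_\beta)$ be a subordinate partition of unity. By the third fact, $p_s=\sum_\beta\mu_\beta(s)p_\beta$ fits $s$. Therefore
$$
(s,t)\longmapsto g(s)\big[(1-t)\,g_k(s,\cdot)+t\,p_s\big],\qquad 0\le t\le1,
$$
is a homotopy in $X_k$ from $g$ to a map into $X_{k-1}$. For $s\in\partial B$, both $g_k(s,\cdot)$ and $p_s$ lie in $P_k$, so the homotopy stays in $X_{k-1}$. ∎

## 3. Proof of Theorem 1

### The map $\iota_D$

Given $\gamma\in\Omega U$, put $f_k(x)=(x+i)^{d_k}\gamma_k(x)$ for $x\in\mathbb R$, and set
$$
g_{2k-1}=\operatorname{Re}f_k+\operatorname{Im}f_k,\qquad
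g_{2k}=\operatorname{Re}f_k-\operatorname{Im}f_k .
$$
These real coordinates have the following properties.

* We have $\gamma_k(x)\to1$ at infinity exactly when $g_{2k-1}(x)/x^{d_k}$ and $g_{2k}(x)/x^{d_k}$ both tend to $1$.
* We have $\gamma_k(x)=0$ exactly when $g_{2k-1}(x)=g_{2k}(x)=0$.
* The function $f_k$ is a monic complex polynomial of degree $d_k$ exactly when $g_{2k-1}$ and $g_{2k}$ are monic real polynomials of degree $d_k$.

Take $n=2r$ and $e_{2k-1}=e_{2k}=d_k$. Let $\mathcal A$ consist of the sets $\bigcup_{k\in\sigma}\{2k-1,2k\}$ for $\sigma\in\mathcal N$. Then $N=M$. The map $\gamma\mapsto g$ is a bijection $\Omega U\to X_n$, under which the uniform metric is equivalent to the metric of §2. It identifies $\iota_D$ with the inclusion $X_0\subset X_n$. By Theorem 2, $\iota_D$ is $(M-1)$-connected.

We note one consequence. The space $U$ is the complement of finitely many linear subspaces of real codimension at least $4$, so it is $2$-connected by general position. Since $M\ge4$, the space $\mathrm{Pol}_D$ is connected and simply connected.

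### The map $j_D$

It remains to check that $j_D$ agrees with $\iota_D$ up to homotopy equivalences of the source and target.

In the toric case, Cox's construction [C] gives a principal bundle $q:U\to X_\Sigma$ with group
$$
G=\Big\{\mu\in(\mathbb C^*)^r:\ \prod_k\mu_k^{\langle\chi,\nu_k\rangle}=1\text{ for every integral covector }\chi\Big\},
$$
which acts by coordinatewise multiplication. The definition of $j_D$ has two cases.

**Case 1: $\sum d_k\nu_k=0$** [KY2, Definition 2.12]. Let $i_D(f)\in\Omega X_\Sigma$ be the algebraic loop $x\mapsto q(f(x))$. The map $j_D$ is defined to be a lift of $i_D$ through $\Omega q$.

Since $((x+i)^{-d_k})_k\in G$ for real $x$, the map $\iota_D$ is also such a lift. Hence $j_D(f)=\theta(f)\cdot\iota_D(f)$ for a continuous map $\theta:\mathrm{Pol}_D\to\Omega G\subset\Omega(\mathbb C^*)^r$. The space $\mathrm{Pol}_D$ is connected and the components of $\Omega(\mathbb C^*)^r$ are contractible. So $\theta$ is homotopic to a constant map, with value $\theta_0$ say. Thus $j_D\simeq\theta_0\cdot\iota_D$, and multiplication by $\theta_0$ is a homeomorphism of $\Omega U$.

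**Case 2: $\sum d_k\nu_k\ne0$** [KY2, Definitions 6.1 and 6.7]. Put $c=\sum d_k$, and choose:

* a tuple $D'$ with $\sum d'_k\nu_k=0$ and $d'_k>d_k$ for all $k$;
* a homeomorphism $\varphi:\mathbb C\to\{\operatorname{Re}z<c\}$ with $\varphi(\mathbb R)=(-\infty,c)$;
* distinct points $w_1,\dots,w_r$ with real part greater than $c$.

Let $\Phi:\mathrm{Pol}_D\to\mathrm{Pol}_D$ apply $\varphi$ to all roots. By definition $j_D=j_{D'}\circ S$, where
$$
S(f)_k=\Phi(f)_k\cdot(z-w_k)^{d_k'-d_k}.
$$

Translate all the $w_k$ vertically downwards together until they lie in the open lower half-plane. Then move each along a segment to $-i$. In the first stage $w_k$ is a root of the $k$-th polynomial only, and in the second stage it is not real. So the tuples stay in $\mathrm{Pol}_{D'}$. At the end the new factors cancel against the denominators in $\iota_{D'}$, which gives
$$
\iota_{D'}\circ S\simeq\iota_D\circ\Phi .
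$$
By Case 1 for $D'$, we get $j_D\simeq\theta_0\cdot(\iota_D\circ\Phi)$.

Finally, $\Phi$ is a homotopy equivalence. Let $\rho(f)$ be the largest real part of a root of $f_1\cdots f_r$. Then $\Phi$ is a homeomorphism onto the subspace $\{\rho<c\}$. Translating all roots by $-t\max(0,\rho(f)-c+1)$, for $0\le t\le1$, deforms $\mathrm{Pol}_D$ into this subspace and keeps the subspace inside itself. So its inclusion is a homotopy equivalence.

In both cases $j_D$ is $(M-1)$-connected. ∎

In both cases the map $i_D=\Omega q\circ j_D$ takes values in algebraic loops, by its definition. Since $\pi_l(G)=0$ for $l\ge2$, we also recover [KY2, Corollary 1.5] in the larger range.

**Corollary 3.** *In the toric case, $i_D$ induces an isomorphism $\pi_l(\mathrm{Pol}_D)\cong\pi_{l+1}(X_\Sigma)$ for $2\le l\le M-2$.*

## 4. The range is optimal

**Proposition 4.** *For every $K$ and $D$, the homomorphism induced by $\iota_D$ on $\pi_{M-1}$ has infinite kernel. In the toric case the same holds for $j_D$.*

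We use two classical results of Serre [Sr]. For even $b\ge2$, the ring $H^*(\Omega S^{b+1};\mathbb Q)$ is polynomial on one generator of degree $b$. Also, $\pi_l(\Omega S^{b+1})$ is finite for $l\ne b$.

**Proof.** By §3 it suffices to treat $\iota_D$. Choose $k\in\sigma\in\mathcal N$ attaining the minimum $M$. Put $b=2|\sigma|-2$ and $d=d_k$, so that $M=b(d+1)$.

Let $U'=\mathbb C^\sigma\setminus\{0\}$ and $Y=\Omega U'\simeq\Omega S^{b+1}$. Let $A\subset Y$ be the image of the polynomial space for $U'$ with degrees $(d_j)_{j\in\sigma}$. Forgetting the coordinates outside $\sigma$ maps the pair $(\Omega U,\iota_D(\mathrm{Pol}_D))$ to $(Y,A)$. Since $\sigma$ is a minimal non-face, this map has a section: set the other coordinates of the loop equal to $1$, which corresponds to $f_j=(z+i)^{d_j}$. So it suffices to show that $\pi_{M-1}(A)\to\pi_{M-1}(Y)$ has infinite kernel.

Choose $d+1$ distinct open rays $R_0,\dots,R_d$ from the origin in the hyperplane $\{y_k=0\}\subset\mathbb C^\sigma$. Each $U'\setminus R_l$ is contractible, so the open subset $Y_l=\Omega(U'\setminus R_l)$ of $Y$ is contractible. A loop in $A$ meets the hyperplane at most $d$ times, because $f_k$ has at most $d$ roots. It therefore misses one of the rays, and so
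$$
A\subset Y_0\cup\dots\cup Y_d .
$$

We now apply the Lusternik–Schnirelmann cup-length argument. A generator $\xi\in H^b(Y;\mathbb Q)$ vanishes on each of the $d+1$ open sets $A\cap Y_l$, which cover $A$. Hence the nonzero class $\xi^{d+1}\in H^M(Y;\mathbb Q)$ vanishes on $A$. It follows that $H^M(Y,A;\mathbb Q)\ne0$.

By §3, the space $A$ is simply connected and the pair $(Y,A)$ is $(M-1)$-connected. The relative Hurewicz theorem shows that $\pi_M(Y,A)\cong H_M(Y,A;\mathbb Z)$, so this group is infinite. Since $M>b$, the group $\pi_M(Y)$ is finite. The exact sequence
$$
\pi_M(Y)\to\pi_M(Y,A)\to\pi_{M-1}(A)\to\pi_{M-1}(Y)
$$
completes the proof. ∎

**Example.** Take $X_\Sigma=\mathbb{CP}^1$ and $D=(1,1)$. Then $\mathrm{Pol}_D$ is the complement of a real line in $\mathbb C^2$, so $\mathrm{Pol}_D\simeq S^2$, while $\Omega U\simeq\Omega S^3$. Here $d(D,\Sigma)=0$ and $M=4$. Theorem 1 gives an isomorphism on $\pi_2$ and a surjection on $\pi_3$. The latter is $\mathbb Z\to\mathbb Z/2$, which has infinite kernel.
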